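\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\D}{\mathcal D}

\title{Shannon entropy and flatness of real eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how flat a real Laplace eigenfunction can be. If $u$ is such a
function on a closed manifold of any dimension with nonnegative Ricci
curvature, then
$$
\frac{\|u\|_p}{\|\cos\|_p}\le \frac{\|u\|_q}{\|\cos\|_q},
\qquad 0\le p\le q\le\infty,\quad q\ge 2,
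$$
where the norms refer to probability measures. This is the counterpart for
eigenfunctions of Baernstein's conjecture on polynomials with unimodular zeros.
It holds also for the Neumann and Dirichlet problems under the natural
convexity assumptions. On an arbitrary closed manifold with $\Ric\ge -K$, the
Shannon entropy of an eigenfunction with eigenvalue $\lambda$ is at most
$$
\log \Vol(M)-(1-\log 2)+(2\log 2-1)K/\lambda .
$$
We also show that the loss $1-\log2$, known from one-dimensional WKB
asymptotics, is the least possible one for semiclassical Schr\"odinger
operators in every dimension.
\end{abstract}

\section{Introduction and statement of results}

The spreading of a real wave function $u$, normalized by $\int u^2\,dx=1$, is
commonly measured by its Shannon entropy
$$
S(u)=-\int u^2\log (u^2)\,dx,
$$
or by quotients of its $L^p$ norms, such as the participation ratio. For highly
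excited states in one dimension the picture is simple. The density $u^2$
oscillates like $2\rho\cos^2$ around a classical density $\rho$, and $S(u)$
falls short of the entropy of $\rho$ by the constant
$$
\frac1\pi\int_0^\pi 2\cos^2\theta\,\log(2\cos^2\theta)\,d\theta=1-\log 2 .
$$
See \cite{SR} for Schr\"odinger operators and \cite{ABD,BMRW} for orthogonal
polynomials. These results rest on asymptotic formulas for $u$, which do not
exist in higher dimensions. There, Berry's conjecture \cite{Berry} predicts the
larger, Gaussian, loss $0.729\ldots$ for chaotic systems. But an eigenfunction
is locally a superposition of waves travelling in many directions, and it is
not clear that interference cannot make it flatter than a single cosine.

The same question for polynomials has recently been settled. Baernstein
conjectured in 2008 that $\|P\|_r/\|1+z\|_r$ is nondecreasing in $r$ whenever
all zeros of $P$ lie on the unit circle. Differentiation at $r=2$ gives the
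entropy conjecture of Agler and McCarthy \cite{AM}, whose constant is again
$1-\log2$. Lei and Zhang \cite{LZ} proved the entropy conjecture, and Zhang
\cite{Zhang} proved Baernstein's conjecture. Both proofs are complex analytic.

In this paper we treat the problem for eigenfunctions. Let $M$ be a smooth,
compact, connected Riemannian manifold of dimension $d\ge1$, and let
$u\not\equiv0$ be a \emph{real} solution of
$$
-\Delta u=\lambda u,\qquad \lambda>0 .
$$
We always assume one of the following:
\begin{enumerate}
\item[(C)] $\partial M=\emptyset$;
\item[(N)] $\partial M$ is convex and $\partial_\nu u=0$ on $\partial M$;
\item[(D)] $\partial M$ has nonnegative mean curvature and $u=0$ on $\partial M$.
\end{enumerate}
The norms $\|\cdot\|_r$ are taken with respect to the volume normalized to be a
probability measure, and $\|\cdot\|_0$ is the geometric mean. Put
\begin{equation}\label{defR}
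m_r=\frac2\pi\int_0^{\pi/2}\cos^r\theta\,d\theta,\qquad
R_r(u)=\frac{\|u\|_r}{\|\cos\|_r}=\frac{\|u\|_r}{m_r^{1/r}},
\end{equation}
with the limiting values $R_0(u)=2\|u\|_0$ and $R_\infty(u)=\|u\|_\infty$.

The classical information on these quotients concerns the exponent $\infty$. If
$\Ric\ge0$, the maximum principle gives
$u^2+|\nabla u|^2/\lambda\le\|u\|_\infty^2$; see \cite{PS,LY,Sperb}.
Integration yields $R_2\le R_\infty$. Payne and Stakgold \cite{PS} derived from
this bound the inequality $R_1\le R_\infty$ for the first Dirichlet
eigenfunction of a convex domain. A pointwise bound of this kind does not
compare two finite exponents, since the maximum may be attained on a negligible
part of $M$. Our main result makes this comparison.

\begin{thm}\label{thMain}
If $\Ric\ge0$, then
\begin{equation}\label{main}
R_p(u)\le R_q(u)\qquad\text{for } 0\le p\le q\le\infty,\quad q\ge2 .
\end{equation}
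If moreover $0<p<q$, then equality holds if and only if
$u^2+|\nabla u|^2/\lambda$ is constant.
\end{thm}

Equality occurs for $u=\cos x_1$ on a flat torus. In cases (N) and (D) it
occurs for $\cos x_1$ and $\sin x_1$ on a flat cylinder. So the constants are
optimal in every dimension.

\begin{remark}
We have not seen the eigenfunction problem recorded as a formal conjecture. Our
solution covers all pairs of exponents except $p<q<2$, and we do not know
whether \eqref{main} holds in that range.
\end{remark}

Three special cases are worth stating.

\begin{cor}\label{corMain}
If $\Ric\ge0$, then
$$
\|u\|_4^4\ge\frac32\,\|u\|_2^4,\qquad
\|u\|_1^2\le\frac8{\pi^2}\,\|u\|_2^2,\qquad
\|u\|_0\le\frac1{\sqrt2}\,\|u\|_2 .
$$
\end{cor}

For the first Dirichlet eigenfunction of a convex domain $\Omega$, the best
bound for $\|u\|_1^2/\|u\|_2^2$ known to us is $\pi^2/12=0.822\ldots$. It
follows from the recently proved inequality $\lambda_1T<\pi^2|\Omega|/12$ for
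the torsional rigidity $T$; see \cite{Deng}, and \cite{Polya} with the
references there. For smooth domains, Corollary \ref{corMain} lowers the bound
to $8/\pi^2=0.810\ldots$ and extends it to all eigenfunctions and all mean
convex domains.

Some assumption on the curvature is necessary, since the first nonconstant
eigenfunction of a symmetric dumbbell is close to $\pm1$. At high energy,
however, the curvature contributes only a small error, which does not depend on
the dimension.

\begin{thm}\label{thK}
Suppose that $\Ric\ge-K$, where $K\ge0$.
\begin{enumerate}
\item[i)] If $\int_Mu^2\,dx=1$, then
$$
S(u)\le\log\Vol(M)-(1-\log2)+(2\log2-1)\frac K\lambda .
$$
\item[ii)] For $0<p<q<\infty$ with $q\ge2$ there is a constant $C=C(p,q)$ such
that $R_p(u)\le(1+CK/\lambda)R_q(u)$ whenever $\lambda\ge CK$.
\end{enumerate}
\end{thm}

Thus on every closed manifold the inequalities of Corollary \ref{corMain} hold
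up to a factor $1+O(1/\lambda)$. In particular, no sequence of real
eigenfunctions is asymptotically flat.

Finally, the entropy bound can be localized. For a probability measure $\nu$,
write $S(\nu)=-\int\rho\log\rho\,dx$ if $d\nu=\rho\,dx$, and $S(\nu)=-\infty$
if $\nu$ is not absolutely continuous.

\begin{thm}\label{thSC}
Let $M$ be closed and let $V\in C^\infty(M)$ be real. Along a sequence $h\to0$,
let $u_h$ be real functions with
$$
-h^2\Delta u_h+Vu_h=E_hu_h,\qquad\int_Mu_h^2\,dx=1,\qquad E_h\to E .
$$
If $u_h^2\,dx\to\nu$ weakly, then
$$
\limsup_{h\to0}S(u_h)\le S(\nu)-(1-\log2)\,\nu(\{V<E\}).
$$
\end{thm}

The measure $\nu$ is supported in $\{V\le E\}$. Hence, if $\{V=E\}$ has volume
zero, the right-hand side equals $S(\nu)-(1-\log2)$. No assumption is made on
the classical dynamics.

The proofs use the amplitude and phase of $u$, that is, the polar coordinates
of the pair $(u,|\nabla u|/\sqrt\lambda)$. The squared amplitude is the
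classical $P$-function of \cite{PS,Sperb}. Instead of the maximum principle, we
integrate Bochner's formula against a weight that depends on both amplitude and
phase. Section \ref{secB} shows how to choose this weight, and reduces
everything to the positivity of certain functions of one angle. Their
positivity is proved in Section \ref{secA}. Theorem \ref{thMain} is proved in
Section \ref{secMain}; as in \cite{Zhang}, for $r>2$ we differentiate with
respect to the exponent. Theorems \ref{thK} and \ref{thSC} are proved in
Section \ref{secK}.

\section{A weighted Bochner identity}\label{secB}

We rescale the metric so that $\lambda=1$, which replaces $K$ by $K/\lambda$.
For the proof of Theorem \ref{thSC} we allow a smooth weight
$d\mu=e^{-f}dx$. Then $\dv$ denotes the divergence with respect to $\mu$, the
equation is $Lu=\dv\nabla u=-u$, and $\Ric$ stands for $\Ric+\Hess f$.
Everywhere else, $\mu$ is the normalized volume. Integrals with no measure
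indicated are taken with respect to $\mu$.

Define $v=|\nabla u|$, and $A\ge0$, $\theta\in[0,\pi]$ by
$$
u=A\cos\theta,\qquad v=A\sin\theta .
$$
We abbreviate $s=\sin\theta$, $c=\cos\theta$, $T=\tan\theta$. Where $v>0$,
Bochner's formula \cite{BGL} and the inequality $|\nabla v|\le|\Hess u|$ give
\begin{equation}\label{bochner}
Lv=-v+\frac Qv,\qquad
Q=|\Hess u|^2-|\nabla v|^2+\Ric(\nabla u,\nabla u)\ge-Kv^2 .
\end{equation}

We now regard $(u,v)$ as coordinates in a half-plane. A \emph{profile} is a
finite sum $\Psi$ of terms $\chi(A)\psi(\theta)$ of the following kind:
\begin{itemize}
\item $\chi(A)=A^\kappa$ with $\kappa\ge1$, or $\chi(A)=(A-1)_+^2$;
\item $\psi(\theta)=\int_0^\theta\varphi$, where $\varphi$ is continuous on
$[0,\pi]$, symmetric about $\pi/2$, has mean zero, and extends to a smooth even
function near $0$.
\end{itemize}
Thus $\Psi$ vanishes for $\theta=0,\pi/2,\pi$. Let
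$$
\D=v\partial_v-1=sc\,\partial_\theta+s^2A\,\partial_A-1,
$$
and associate with $\Psi$ the functions
\begin{equation}\label{defWY}
W=\int_0^\theta\D\Psi\,d\theta\quad(\text{with $A$ fixed}),\qquad Y=\D W .
\end{equation}
The function $W$ is symmetric about $\theta=\pi/2$. Near $\theta=0$ it is even
in $\theta$ and is $O(\theta^4)$.

We call $\Psi$ \emph{admissible} if $Y\ge0$ off the circle $A=1$. Since
$Y=v^2\partial_v(W/v)$ and $W/v$ vanishes at $v=0$, an admissible profile also
has $W\ge0$.

On $\{A>0\}\subset M$ consider the vector field
\begin{equation}\label{defZ}
Z=\frac W{v^2}\,A\nabla A+\frac\Psi v\,\nabla u .
\end{equation}
It is locally Lipschitz, because near $v=0$ both coefficients are Lipschitz
functions of $(u,v^2)$. We put $Z=0$ where $A=0$.

\begin{lm}\label{lmId}
Let $e=\nabla u/v$. Almost everywhere on $\{A>0\}$,
\begin{equation}\label{ident}
\dv Z+\partial_\theta\Psi=\frac{Y\,|\nabla v+ue|^2+WQ}{v^2}.
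\end{equation}
\end{lm}

\begin{proof}
The set $\{v=0,\ u\ne0\}$ is null, since $\Hess u=0$ almost everywhere on
$\{v=0\}$ while $Lu=-u$. So let $v>0$. Put $w=W/v$ and $G=(\Psi+uw)/v$, so that
$Z=w\nabla v+G\nabla u$.

We have $\partial_\theta=u\partial_v-v\partial_u$. The relation
$\partial_\theta(vw)=v\Psi_v-\Psi$ therefore gives
$$
v^2G_v=\partial_\theta(vw)+uvw_v-uw=2uvw_v-v^2w_u,
$$
that is,
\begin{equation}\label{cross}
v(w_u+G_v)=2uw_v .
\end{equation}
Differentiating $\Psi=vG-uw$ and using \eqref{cross}, we find
$$
\partial_\theta\Psi=uG-v^2G_u+vw+u^2w_v .
$$
On the other hand, by \eqref{bochner} and \eqref{cross},
\begin{align*}
\dv Z&=w_v|\nabla v|^2+(w_u+G_v)\nabla u\cdot\nabla v+wLv+v^2G_u-uG\\
&=w_v\big(|\nabla v|^2+2u\,e\cdot\nabla v\big)-vw+\frac{wQ}v+v^2G_u-uG .
\end{align*}
Adding the last two formulas gives \eqref{ident}, because $w_v=Y/v^2$.

Terms containing $(A-1)_+$ cause no difficulty, as
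$\nabla(A-1)_+=\mathbf 1_{\{A>1\}}\nabla A$ almost everywhere. On $\{A=1\}$ one
uses the values of $Y$ from the side $A<1$.
\end{proof}

\begin{lm}\label{lmInt}
Let $\Psi$ be admissible, and let $\eta\ge0$ be smooth with compact support, on
which $\Ric\ge-K$. If this support meets $\partial M$, assume that $f$ is
constant and that {\rm(N)} or {\rm(D)} holds. Then
\begin{equation}\label{local}
\int\eta\,\partial_\theta\Psi\ \ge\ \int Z\cdot\nabla\eta-K\int\eta\,W .
\end{equation}
In particular, under {\rm(C)}, {\rm(N)} or {\rm(D)},
\begin{equation}\label{global}
\int\partial_\theta\Psi\ge-K\int W .
\end{equation}
\end{lm}

\begin{proof}
We first check that $Z\cdot\nu\le0$ on $\partial M$, where $\nu$ is the outer
normal. In case (N), $\partial_\nu u=0$, and
$A\partial_\nu A=-\mathrm{II}(\nabla u,\nabla u)\le0$. In case (D), $\Psi=0$ on
the boundary, and $A\partial_\nu A=u_\nu u_{\nu\nu}=-Hv^2\le0$, where $H$ is
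the trace of the second fundamental form $\mathrm{II}$. Since $W\ge0$, the
claim follows in both cases.

Let $\zeta_\varepsilon$ vanish on $[0,\varepsilon]$, equal $1$ on
$[2\varepsilon,\infty)$, and be affine in between. By Lemma \ref{lmId} and
\eqref{bochner}, $\partial_\theta\Psi\ge-\dv Z-KW$. Multiply by
$\eta\,\zeta_\varepsilon(A)$ and integrate by parts:
$$
\int\eta\zeta_\varepsilon\,\partial_\theta\Psi\ge
\int\zeta_\varepsilon\,Z\cdot\nabla\eta-K\int\eta\zeta_\varepsilon W
+\frac1\varepsilon\int_{\{\varepsilon<A<2\varepsilon\}}\eta\,Z\cdot\nabla A .
$$
By \eqref{defZ} and $W\ge0$, we have $Z\cdot\nabla A\ge-|\Psi||\nabla A|$. Also
$|\Psi|\le CA$ for $A\le1$, and $|\nabla A|\le v+|\Hess u|$ is bounded. So the
last term is at least
$-C\mu(\{0<A<2\varepsilon\}\cap\operatorname{supp}\eta)$, which tends to $0$.
The other integrands are bounded, and \eqref{local} follows by dominated
convergence.
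\end{proof}

\section{The angular inequalities}\label{secA}

By symmetry we work on $0\le\theta\le\pi/2$. For a homogeneous profile
$\Psi=A^\kappa\psi(\theta)$ with $\psi'=\varphi$, formulas \eqref{defWY} become
$W=A^\kappa\omega$ and $Y=A^\kappa Y_\kappa[\varphi]$, where
\begin{equation}\label{defP}
\begin{gathered}
P=sc\,\varphi+(\kappa s^2-1)\psi,\qquad\omega=\int_0^\theta P,\\
Y_\kappa[\varphi]=sc\,P+(\kappa s^2-1)\omega .
\end{gathered}
\end{equation}
The functions $\varphi$ that we need are built from
$$
y_r=\frac{|c|^r}{m_r},\qquad
\dot y_r=\partial_ry_r=y_r\,(\log|c|+\beta_r),\qquad
\beta_r=-\frac{m_r'}{m_r}.
$$
Both $y_r-1$ and $\dot y_r$ have mean zero, and $A^ry_r=|u|^r/m_r$.

\begin{prop}\label{propY}
The following inequalities hold.
\begin{enumerate}
\item[i)] $Y_r[y_r-1]\ge0$ for $r>2$, and the corresponding $\omega$ is
nondecreasing on $[0,\pi/2]$.
\item[ii)] $Y_r[1-y_r]\ge0$ for $1<r<2$.
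\item[iii)] $Y_2[1-y_r]\ge0$ for $r\ge2$. For $0<r\le2$,
$$
Y_2[y_r-1]\ge\Big(\frac1{m_r(1+r/2)}-1\Big)s^4\ge0 .
$$
\item[iv)] $Y_1[1-y_r]\ge0$ for $0<r\le1$.
\item[v)] $Y_r\big[r\dot y_r+\frac2{r-2}(y_r-1)\big]\ge0$ for $r>2$.
\end{enumerate}
\end{prop}

The proof needs two lemmas.

\begin{lm}\label{lmm}
For $r>0$,
\begin{equation}\label{mb1}
\beta_r\ge\frac1{2(r+1)},\qquad\frac1{m_r}\le1+\frac{3r}4 .
\end{equation}
For $r\ge2$,
\begin{equation}\label{mb2}
\frac1{1+r/2}\le m_r\le\frac12\sqrt{\frac3{r+1}},
\end{equation}
and for $0<r\le2$ the left inequality in \eqref{mb2} is reversed.
\end{lm}

\begin{proof}
From $m_r=\Gamma(\frac{r+1}2)/(\sqrt\pi\,\Gamma(\frac r2+1))$ and the integral
representation of the digamma function, $\beta_r=\int_0^1t^r(1+t)^{-1}dt$.
Since $\frac12\le(1+t)^{-1}\le1-\frac t2$ on $[0,1]$,
$$
\frac1{2(r+1)}\le\beta_r\le\frac{r+3}{2(r+1)(r+2)}\le\frac3{4+3r}.
$$
Integrating these bounds, with $m_0=1$ and $m_2=1/2$, gives \eqref{mb1} and the
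right inequality in \eqref{mb2}. Next,
$$
m_r-\frac1{1+r/2}=\int_0^1X^{r/2}\Big(\frac1{\pi\sqrt{X(1-X)}}-1\Big)dX .
$$
The expression in parentheses is orthogonal to affine functions and has the
sign pattern $+,-,+$. Subtract from $X^{r/2}$ its affine interpolant at the two
sign changes. The integrand becomes nonnegative if $X^{r/2}$ is convex, and
nonpositive if it is concave.
\end{proof}

Differentiating \eqref{defP} gives
\begin{align}
P'&=sc\,n,\qquad n=2\kappa\psi+(\kappa-2)T\varphi+\varphi',\label{defn}\\
Y_\kappa[\varphi]'&=(\kappa-2)s^2P+s^2c^2n+2\kappa sc\,\omega .\label{Yprime}
\end{align}
We have $n(0)=0$. Since $P(0)=P(\pi/2)=0$, we also have
\begin{equation}\label{mean}
\int_0^{\pi/2}sc\,n\,d\theta=0 .
\end{equation}
For $\varphi=y_\rho-1$, the identities $Ty_\rho'=-\rho y_\rho(c^{-2}-1)$ and
$y_\rho''=\rho(\rho-1)c^{-2}y_\rho-\rho^2y_\rho$ lead to
\begin{equation}\label{nprime}
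n'=(\kappa-\rho)(\rho+2)\,y_\rho+(\rho-1)(\rho-\kappa+2)\frac{y_\rho}{c^2}
-2\kappa-\frac{\kappa-2}{c^2}.
\end{equation}

\begin{lm}\label{lmCrit}
Suppose that $n\ge0$ on $[0,\theta_1]$ and $n\le0$ on $[\theta_1,\pi/2)$. Then
$P\ge0$, $\omega\ge0$, and $Y_\kappa[\varphi]\ge0$ wherever $\kappa s^2\ge1$.

If $\kappa\ge2$, then $Y_\kappa[\varphi]\ge0$ everywhere under either of the
following conditions:
\begin{enumerate}
\item[a)] $\kappa\sin^2\theta_1\ge1$;
\item[b)] $n(\theta)\le\ell\,(\theta-\theta_1)$ on $[0,\pi/2)$ for some $\ell<0$.
\end{enumerate}
\end{lm}

\begin{proof}
The function $P$ first increases and then decreases, and it vanishes at both
ends. Together with \eqref{defP}, this gives the first assertion. If
$\kappa\ge2$, then \eqref{Yprime} shows that $Y_\kappa[\varphi]$ increases from
$0$ on $[0,\theta_1]$. This settles case a). In case b), \eqref{mean} gives
$$
0\le\ell\int_0^{\pi/2}sc\,(\theta-\theta_1)\,d\theta
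=\frac\ell2\Big(\frac\pi4-\theta_1\Big).
$$
Hence $\theta_1\ge\pi/4$, and a) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propY}]
\emph{i)} By \eqref{nprime} with $\rho=\kappa=r$,
$$
n'=\frac{2(r-1)}{m_r}\,c^{r-2}-2r-\frac{r-2}{c^2},
$$
which is strictly decreasing in $\theta$. So $n$ is strictly concave. By
$n(0)=0$ and \eqref{mean}, it changes sign exactly once, from $+$ to $-$, at a
point $\theta_1$. Lemma \ref{lmCrit} b) applies with $\ell=n'(\theta_1)$.

\smallskip
\emph{ii)} Here $n=\sigma-(2-r)T$, where
$$
\sigma(\theta)=\int_0^\theta\Big(2r-\frac{2(r-1)}{m_r}\cos^{r-2}t\Big)dt .
$$
The function $\sigma$ is concave. It vanishes at $\pi/2$ because
$rm_r=(r-1)m_{r-2}$, so $\sigma\ge0$. The function $n$ is strictly concave, so
as before the first part of Lemma \ref{lmCrit} applies. It remains to treat the
interval on which $rs^2<1$.

We claim that $J=P+c^2n\ge0$. This function vanishes at $0$ and at $\pi/2$, and
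$$
J'=c^2(n'-Tn)=c^2\big(\sigma'-T\sigma-(2-r)\big).
$$
At a zero of $\sigma'-T\sigma-(2-r)$ we have $\sigma'>0$. The derivative of
that expression, $\sigma''-\sigma/c^2-T\sigma'$, is then negative. Hence $J'$
can change sign only from $+$ to $-$, which proves the claim.

Write $Y$ for $Y_r[1-y_r]$. By \eqref{defP}, \eqref{Yprime} and the inequality
$rc^2\ge1-rs^2$, on the interval in question we have
\begin{align*}
(1-rs^2)^2\Big(\frac Y{1-rs^2}\Big)'
&=(1-rs^2)s^2\big((r-2)P+c^2n\big)+2rs^2c^2P\\
&\ge(1-rs^2)s^2\,(rP+c^2n)\ \ge\ (1-rs^2)s^2J\ \ge\ 0 .
\end{align*}
Since $Y(0)=0$, we get $Y\ge0$ there.

\smallskip
\emph{iii)} For $\kappa=2$ we have $\omega=2\int_0^\theta sc\,\varphi-sc\,\psi$.
In the variable $x=s^2$ this gives
$$
Y_2[\varphi]=x(1-x)\varphi-(1-2x)\int_0^x\varphi\,dx .
$$
Put $k=r/2$ and $b=1/(m_r(1+k))$. Then
$$
Y_2[y_r-1]=(b-1)x^2+b(1-x)^2\Big[(1-x)^{k-1}\big(1+(k-1)x\big)-1\Big].
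$$
If $k\ge1$, the bracket is nonpositive, because $\log(1+t)\le t$. If $k\le1$,
it is nonnegative, because $(1-x)^{1-k}\le1-(1-k)x$. By Lemma \ref{lmm}, $b-1$
has the same sign as the bracket in each case.

\smallskip
\emph{iv)} For $\kappa=1$ we have $Y_1[\varphi]/c^2=TP-\omega$. By \eqref{defP}
and \eqref{defn}, the derivative of this function is $s^2(\varphi'+\psi)$. For
$\varphi=1-y_r$, the function $\varphi'+\psi$ vanishes at $0$, and its
derivative is
$$
1-(1-r)y_r+r(1-r)T^2y_r\ \ge\ 1-\frac{1-r}{m_r}\ \ge\ 0
$$
by \eqref{mb1}. Hence $Y_1[1-y_r]\ge0$.

\smallskip
\emph{v)} Differentiate \eqref{nprime} with respect to $\rho$ at
$\rho=\kappa=r$, and combine the result with \eqref{nprime} itself. For the
present $\varphi$ this gives
\begin{equation}\label{nv}
n'=\frac{y_r\Lambda-2}{c^2}-\frac{4r}{r-2},
\end{equation}
where
$$
\Lambda=r(r+1)-r(r+2)c^2+2r(r-1)(\log c+\beta_r)+\frac{4(r-1)}{r-2}.
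$$
For every $\ell\ge-4r/(r-2)$, the sign of $n'-\ell$ is that of
$$
F_\ell=\Lambda-m_rc^{-r}\Big(2+\Big(\ell+\frac{4r}{r-2}\Big)c^2\Big),
$$
and $F_\ell$ is a strictly concave function of $\log c$.

We first show that $n'(0)>0$. By \eqref{mb1}, the value of $\Lambda$ at
$\theta=0$ satisfies
\begin{equation}\label{L0}
\Lambda(0)\ge\frac{4(r-1)}{r-2}-\frac{2r}{r+1}
=\frac{2r^2+4r-4}{(r+1)(r-2)}>2 .
\end{equation}
Moreover, $n'(0)=\Lambda(0)/m_r-(6r-4)/(r-2)$. By \eqref{mb2} and \eqref{L0},
this is positive, because
$$
(2r^2+4r-4)^2-3(3r-2)^2(r+1)=(r-2)(4r^3-3r^2+3r-2)>0 .
$$

By the concavity of $F_0$, the function $n'$ changes sign at most once, from
$+$ to $-$. By \eqref{mean}, $n$ has exactly one zero $\theta_1$ in
$(0,\pi/2)$. It is positive before $\theta_1$ and negative after it, and
$\ell:=n'(\theta_1)<0$. Define $\theta_0$ by $r\sin^2\theta_0=1$. If
$\theta_1\ge\theta_0$, then Lemma \ref{lmCrit} a) finishes the proof.

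Suppose that $\theta_1<\theta_0$. We have
$$
\Lambda(\theta_0)=\Lambda(0)+r+2+r(r-1)\log(1-1/r)\ge\Lambda(0)+2 .
$$
Since $\Lambda$ is concave in $\log c$, it follows from \eqref{L0} that
$\Lambda(\theta_1)>2$. Also $y_r(\theta_1)\ge(1-1/r)^{r/2}/m_r\ge1$, since
$(1-1/r)^r\ge1/4$ and $m_r\le1/2$. So \eqref{nv} gives $\ell\ge-4r/(r-2)$.

The concave function $F_\ell$ is positive at $\theta=0$ and vanishes at
$\theta_1$. Hence $n'>\ell$ before $\theta_1$, and $n'<\ell$ after it. Thus
$n(\theta)\le\ell(\theta-\theta_1)$, and Lemma \ref{lmCrit} b) applies.
\end{proof}

\section{Comparison of norms: proof of Theorem \ref{thMain}}\label{secMain}

We keep track of $K$, since it will be needed in the next section. Write
$R_r=R_r(u)$. From $\int v^2=\int u^2$ we get
\begin{equation}\label{two}
\|A\|_2=R_2 .
\end{equation}

The first lemma resembles the $L^p$ form of Szeg\H{o}'s inequality for real
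trigonometric polynomials \cite[Ch.~X]{Zyg}. Let $\omega_r$ be the maximum of
the function $\omega$ in case i) or ii) of Proposition \ref{propY}.

\begin{lm}\label{lmSz}
We have
\begin{align}
R_r^r&\ge(1-K\omega_r)\|A\|_r^r,\qquad r>2,\label{sz1}\\
R_r^r&\le(1+K\omega_r)\|A\|_r^r,\qquad1<r<2.\label{sz2}
\end{align}
\end{lm}

\begin{proof}
Apply \eqref{global} to the profiles with
$\partial_\theta\Psi=\pm A^r(y_r-1)$. They are admissible by Proposition
\ref{propY} i) and ii).
\end{proof}

\begin{lm}\label{lmLarge}
Let $r>2$, and normalize $u$ by $R_r=1$. Then
$$
r^2\frac d{dr}\log R_r\ge-C_rK\int(A^r+A^2),
$$
where $C_r$ is bounded on compact subsets of $(2,\infty)$. The inequality is
strict unless $A\equiv1$.
\end{lm}

\begin{proof}
Put $t=A^r$, $y=y_r$ and $\delta=(r-2)/r$, so that $A^2=t^{1-\delta}$. Since
$R_r^r=\int A^ry_r=1$,
$$
r^2\frac d{dr}\log R_r=\int\big(ty\log t+rt\dot y_r+1-ty\big).
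$$
As $2/(r-2)=1/\delta-1$, the integrand is equal to
\begin{align*}
&A^r\Big(r\dot y_r+\frac2{r-2}(y-1)\Big)+\frac{A^2}\delta(1-y)\\
&\qquad+\frac{ty}\delta\big(t^{-\delta}-1+\delta\log t\big)
+\frac1\delta\big(\delta+(1-\delta)t-t^{1-\delta}\big).
\end{align*}
By Proposition \ref{propY} v) and iii), the first line is
$\partial_\theta\Psi$ for an admissible profile, and $W\le C_r(A^r+A^2)$. Both
terms in the second line are nonnegative, and the last one vanishes only for
$t=1$. Now apply \eqref{global}.
\end{proof}

For exponents below $1$ a single homogeneous profile is not available, and we
combine three terms.

\begin{lm}\label{lmSmall}
Let $0<p\le1$, and normalize $u$ by $R_2=1$. Then $R_p^p\le1+C_pK$, and the
inequality is strict unless $A\equiv1$.
\end{lm}

\begin{proof}
Put $y=y_p$, $a=1/m_p$ and
$$
\tau=\Big(\frac1p-1\Big)\Big(a-1-\frac p2\Big).
$$
By Lemma \ref{lmm}, $1+p/2\le a\le1+3p/4$. Hence
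\begin{equation}\label{tau}
0\le\tau\le\frac{1-p}4,\qquad a(1-p)<1 .
\end{equation}
Let $\Psi$ be the profile with
$$
\partial_\theta\Psi=\Big(\frac2p-1\Big)A(1-y)+\Big(\frac1p-1\Big)A^2(y-1)
-\tau(A-1)_+^2\cos2\theta .
$$

We claim that $\Psi$ is admissible. By Proposition \ref{propY} iv), the first
term contributes a nonnegative amount to $Y$. By Proposition \ref{propY} iii),
the second contributes at least $\tau A^2s^4/(1+p/2)\ge\frac23\tau A^2s^4$. For
the profile $(A-1)_+^2\,sc$, formulas \eqref{defWY} give $W=\frac12(A-1)_+s^4$.
The corresponding $Y$ is zero for $A<1$, and for $A>1$ it equals
$$
\tfrac12s^4\big(3(A-1)c^2+s^2\big)\le\tfrac12A^2s^4 .
$$
This proves the claim. Moreover, $W\le C(A+A^2)$.

Now let $\Phi=(1-A^py)/p+(A^2-1)/2$. By \eqref{two},
$\int\Phi=(1-R_p^p)/p$. In view of \eqref{global}, it suffices to show that
$\Phi\ge\partial_\theta\Psi$, with strict inequality for $A\ne1$. We have
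$$
\Phi-\partial_\theta\Psi=\Big(\frac1p-\frac12\Big)(A-1)^2-y\,b(A)
+\tau(A-1)_+^2\cos2\theta,
$$
where
$$
b(A)=\frac{A^p-1-p(A-1)}p+\Big(\frac1p-1\Big)(A-1)^2 .
$$

If $A<1$, Taylor's formula gives $A^p-1-p(A-1)\le-\frac12p(1-p)(A-1)^2$. Thus
$b(A)\le(1-p)(\frac1p-\frac12)(A-1)^2$. Since $y\le a$, the desired inequality
follows from \eqref{tau}.

If $A>1$, then $b(A)\le(\frac1p-1)(A-1)^2$. Using $y\le a(1-ps^2/2)$ and
$\cos2\theta=1-2s^2$, we obtain
\begin{align*}
\frac{\Phi-\partial_\theta\Psi}{(A-1)^2}
&\ge\frac12-\Big(\frac1p-1\Big)(y-1)+\tau\cos2\theta\\
&\ge\frac p2+s^2\Big(\frac{(1-p)a}2-2\tau\Big)\ \ge\ \frac p2,
\end{align*}
again by \eqref{tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}]
Take $K=0$. By Lemma \ref{lmLarge}, $R_r$ is nondecreasing on $(2,\infty)$, and
by continuity on $[2,\infty]$. For $1<p<2$, \eqref{sz2} and \eqref{two} give
$$
R_p\le\|A\|_p\le\|A\|_2=R_2 .
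$$
For $0<p\le1$, Lemma \ref{lmSmall} gives $R_p\le R_2$, and the case $p=0$
follows by letting $p\to0$. This proves \eqref{main}.

If $A$ is not constant, then $R_r$ is strictly increasing on $[2,\infty]$, and
$R_p<R_2$ for $0<p<2$. Conversely, suppose that $A\equiv1$. Multiplying the
equation by $u^{2j+1}$ and integrating gives
$$
(2j+1)\int u^{2j}(1-u^2)=\int u^{2j+2},\qquad j\ge0 .
$$
So $|u|$ has the same even moments as $|\cos|$, and hence the same
distribution. Thus $R_r=1$ for all $r$.
\end{proof}

Corollary \ref{corMain} consists of the cases $(p,q)=(2,4)$, $(1,2)$ and
$(0,2)$, since $m_1=2/\pi$, $m_2=1/2$ and $m_4=3/8$.

\section{Entropy bounds: proof of Theorems \ref{thK} and \ref{thSC}}\label{secK}

We shall use the value
\begin{equation}\label{der}
\frac d{dr}\,\frac1{m_r}\Big|_{r=2}=2\beta_2=2\log2-1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thK}]
Recall that $\lambda=1$ and that $K$ stands for $K/\lambda$.

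\emph{i)} Let $r>2$, $\varphi=y_r-1$ and $\kappa=r$. By Proposition
\ref{propY} i), $\omega_r=\omega(\pi/2)$. An integration by parts in
\eqref{defP} gives
$$
\omega_r=\frac2{(r+2)m_r}-1+(r-2)\int_0^{\pi/2}s^2\psi\,d\theta .
$$
At $r=2$ we have $\psi=sc$, and the right-hand side vanishes. By \eqref{der},
its derivative there is $(\log2-\frac34)+\frac14=\log2-\frac12$.

Normalize $u$ by $\int u^2\,d\mu=1$, so that $\int A^2=2$. Inequality
\eqref{sz1} becomes an equality at $r=2$. Differentiating from the right, we
get
$$
\int u^2\log(u^2)+2\log2-1\ \ge\ \int A^2\log A-(2\log2-1)K .
$$
By Jensen's inequality, $\int A^2\log A\ge\log2$. Hence
$$
\int u^2\log(u^2)\,d\mu\ge1-\log2-(2\log2-1)K .
$$
Passing from $\mu$ to the Riemannian volume gives i).

\emph{ii)} Let $K$ be small in terms of $p$ and $q$. If $p\le2\le q$, then
Lemmas \ref{lmSz} and \ref{lmSmall}, together with \eqref{two}, give
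$$
R_p\le(1+CK)R_2,\qquad R_2=\|A\|_2\le\|A\|_q\le(1+CK)R_q .
$$
Now let $2<p<q$ and $r\in[p,q]$. Under the normalization $R_r=1$, \eqref{sz1}
gives $\int A^r\le2$, and hence $\int A^2\le2$. So Lemma \ref{lmLarge} gives
$(\log R_r)'\ge-CK$ on $[p,q]$, and we integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thSC}]
Fix $\chi\in C_c^\infty(\{V<E\})$ with $0\le\chi\le1$. Write $u=u_h$, and let
$\mathfrak g$ be the metric of $M$. For small $h$, the function
$k^2=E_h-V$ is bounded below by a positive constant near
$\operatorname{supp}\chi$. On that neighborhood we use the metric and measure
$$
\mathfrak g_h=h^{-2}k^2\mathfrak g,\qquad d\mu=k^2\,dx .
$$
Their weighted Laplacian is $L=h^2k^{-2}\Delta$, so $Lu=-u$. The weighted Ricci
tensor is at least $-Ch^2\mathfrak g_h$. The function $\eta=\chi/k^2$ satisfies
$\eta\,d\mu=\chi\,dx$ and $|\nabla\eta|_{\mathfrak g_h}\le Ch$.

Define $A$ using $\mathfrak g_h$, and put $B=A+|\nabla A|_{\mathfrak g_h}$.
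Interior elliptic estimates on $\mathfrak g_h$-balls of radius one \cite{GT}
give
\begin{equation}\label{ell}
\int_{\operatorname{supp}\chi}B^2\,dx\le C,\qquad
\sup_{\operatorname{supp}\chi}B\le Ch^{-d/2}.
\end{equation}
An integration by parts shows that
\begin{equation}\label{equi}
\int\chi\,(2u^2-A^2)\,dx=\int u\,\nabla u\cdot\nabla\eta\,d\mu=O(h).
\end{equation}
The same estimate holds with $\chi$ multiplied by any fixed smooth function.

Let $\varepsilon=\sqrt h$ and $r=2+\varepsilon$. Apply \eqref{local} to the
profile with $\partial_\theta\Psi=A^r(y_r-1)$. Uniformly for $2<r\le3$, we have
$|Z|\le CB^r$ and $W\le CB^r$. By \eqref{ell}, $B^\varepsilon$ is bounded on
$\operatorname{supp}\chi$. Hence
$$
\int\chi\Big(\frac{|u|^r}{m_r}-A^r\Big)dx\ge-Ch .
$$
Subtract \eqref{equi} and divide by $\varepsilon$. For $0\le t\le Ch^{-d/2}$,
$$
t^{2+\varepsilon}=t^2+\varepsilon t^2\log t
+O\big(\varepsilon^2(1+t^2)\log^2h\big).
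$$
Together with \eqref{der} and \eqref{ell}, this yields
$$
\int\chi\big(u^2\log(u^2)+(2\log2-1)u^2-A^2\log A\big)\,dx\ge-o(1).
$$
By \eqref{equi}, we can rewrite the last inequality as
\begin{equation}\label{gain}
\int\chi\,u^2\log(u^2)\,dx\ge
\int\chi\,\frac{A^2}2\log\frac{A^2}2\,dx+(1-\log2)\int\chi\,u^2\,dx-o(1).
\end{equation}

Let $F\in C^\infty(M)$. We use the elementary inequality
$t\log t\ge(F+1)t-e^F$ twice: with $t=A^2/2$ and weight $\chi$ in \eqref{gain},
and with $t=u^2$ and weight $1-\chi$. By \eqref{equi} and the weak convergence
of $u^2dx$,
$$
\liminf_{h\to0}\big(-S(u_h)\big)\ge
\int(F+1)\,d\nu-\int e^F\,dx+(1-\log2)\int\chi\,d\nu .
$$
By the variational formula for the entropy, the supremum over $F$ of the first
two terms on the right is $-S(\nu)$. Letting $\chi$ increase to the indicator
function of $\{V<E\}$ completes the proof.
\end{proof}

\end{document}
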